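\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{exa}[thm]{Example}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\mfm}{\mathfrak{m}}
\newcommand{\mfp}{\mathfrak{p}}
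\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cl}{cl}

\title{Weak approximation over arithmetic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove weak approximation, singular fibers included, for separably rationally connected fibrations over arithmetic surfaces. After a finite extension of the ring of constants, a formal section along a horizontal curve is approximated by an algebraic section which is regular along that curve at every prime.
\end{abstract}

\maketitle

\section{Introduction}

Over a function field, rational points are governed by rational curves. A smooth projective geometrically connected variety $X$ is \emph{separably rationally connected} if over the algebraic closure it carries a \emph{very free} curve, that is, a map $f:\PP^1\to X$ with $f^*T_X$ ample. In characteristic zero this is the same as being rationally connected. The basic existence theorem is due to Graber, Harris and Starr \cite{GHS}, and to de Jong and Starr \cite{dJS}.

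\begin{thm}\label{ghs}
A separably rationally connected variety over the function field of a curve over an algebraically closed field has a rational point.
\end{thm}

Hassett and Tschinkel \cite{HT} predicted that such points can also be prescribed to any order at finitely many places.

\begin{conj}\label{HT}
Let $\pi:\mcX\to B$ be a flat projective morphism to a smooth projective complex curve, with smooth rationally connected generic fiber. Then finitely many formal sections at distinct points of $B$ can be approximated to any order by one section of $\pi$.
\end{conj}

Over a field of constants the situation is now as follows.
\begin{itemize}
\item Places of good reduction are treated in \cite{HT}.
\item Tian and Zong \cite{TZ} treat places of potentially good reduction, and hence all isotrivial families. Cubic hypersurfaces are treated in \cite{Ti}.
\item The whole conjecture is contained in Wu's theorem \cite[Theorem 1]{Wu}, whose analytic proof builds on work of Du, Guo and Xie \cite{DGX}.
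\item The paper \cite{Wu} also records a preprint of Liu on the complex case, and work of Starr and Tian on the separably rationally connected case, announced in \cite[Remark 2.3]{CT}.
\end{itemize}
None of these results controls denominators. If the family and the formal sections have integer coefficients, the approximating section may degenerate at the prescribed points modulo some primes, and these primes may change with the order of approximation. This suggests the following question.

\begin{ques}\label{ques}
Does weak approximation hold when the field of constants is replaced by a ring, such as the ring $\overline{\ZZ}$ of algebraic integers?
\end{ques}

We answer it under the following hypothesis, in which $A$ is a Noetherian ring. Nothing is assumed about the fibers of $\pi$ over $Z$. The components of $Z$ may meet, and they may pass through singular points of the fibers of $B$.

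\begin{hyp}\label{hyp}
The $A$-scheme $B$ is flat and projective, and its geometric fibers are reduced connected curves. The morphism $\pi:\mcX\to B$ is projective, and $Z\subset B$ is a nonempty closed subscheme, finite and flat over $A$. There is an open set $V\supset Z$, dense in every fiber of $B$, such that over $V\setminus Z$ the morphism $\pi$ is smooth, with separably rationally connected fibers of dimension $n\geq1$.
\end{hyp}

By an \emph{arithmetic ring} we mean the ring of integers of a number field with finitely many primes inverted, or the ring of a smooth connected affine curve over a finite field. We write $A'$ for the integral closure of such a ring $A$ in a finite extension of its fraction field.

\begin{thm}\label{main}
Assume Hypothesis \ref{hyp}, and let $\hat s$ be a section of $\pi$ over the formal completion of $B$ along $Z$.
\begin{enumerate}
\item Suppose that $A$ is a complete local ring with algebraically closed residue field, and that $V=B$. Then $\pi$ has a section $s:B\to\mcX$ with $s|_Z=\hat s|_Z$.
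\item Suppose that $A$ is an arithmetic ring, and that the generic fiber of $B$ is smooth. Then for some $A'$ there is a section of $\pi$ over an open neighborhood of $Z_{A'}$ in $B_{A'}$ which agrees with $\hat s$ on $Z_{A'}$.
\end{enumerate}
\end{thm}

One may replace $Z$ by any flat thickening, so the approximation holds to every order. For $A=\CC$, part (1) is Conjecture \ref{HT}: add the remaining bad places to $Z$, with formal sections supplied by Theorem \ref{ghs}. In particular it contains the main theorem of \cite{TZ}. We do not claim the case of a field as new. Here is a concrete instance of part (2).

\begin{cor}\label{poly}
Consider a system of homogeneous equations in $X_0,\dots,X_M$ with coefficients in $\ZZ[t]$, defining a smooth rationally connected variety of positive dimension over $\QQ(t)$. There is an integer $a\geq1$, depending only on the equations, with the following property. Let $A=\OO_F[1/a]$ for a number field $F$, and let $x\in A[[t]]^{M+1}$ be a solution with $x(0)$ unimodular. Then for every $N$ there is a solution
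\[
y\in\overline{\ZZ}[1/a][t]^{M+1},\qquad y\equiv x \pmod{t^N}.
\]
\end{cor}

The section in Theorem \ref{main}(2) may have points of indeterminacy away from $Z$. Outside a fixed finite set of primes these can be removed too.

\begin{thm}\label{regular}
Let $A$, $B$ and $\pi$ be as in Theorem \ref{main}(2). There are a nonzero $a\in A$ and a closed subset $Z_0\subset B_{A[1/a]}$, finite over $A[1/a]$, which depend only on $\pi$ and have the following property. Replace $A$ by $A[1/a]$. If $Z\supset Z_0$ and $\hat s$ lies in the smooth locus of $\pi$, then the section in Theorem \ref{main}(2) can be chosen to be defined on all of $B_{A'}$.

If $B$ is smooth and $\mcX=Y\times_AB$, one can take $Z_0=\emptyset$ and $a$ depending only on $Y$.
\end{thm}

Thus, after inverting one integer attached to a rationally connected variety $Y$, every morphism $Z\to Y$ from a finite flat subscheme of a smooth projective relative curve extends to the whole curve over the algebraic integers.

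Theorem \ref{main}(2) does not follow formally from weak approximation over fields. Solutions found at different primes may lie in different components of the space of sections, and Example \ref{ex2} shows that conditions at two primes can conflict. Our main geometric result, Theorem \ref{field}, says that any two sufficiently good approximations lie in the same component after free rational curves have been added. This produces a single component with integral points at every prime, to which Rumely's local--global principle applies.

The proof of Theorem \ref{field} follows \cite{GHS,dJS,TZ} in degenerating a cover of $B$ along a pencil until a copy of $B$ splits off. In the limit, rational curves may appear at the prescribed points and destroy the jets. We deform the rest of the curve while keeping these rational curves unchanged. This step is related to the use of pseudo-ideal sheaves by Roth and Starr \cite{RS}, and its local computation is a variant of Drinfeld's \cite{Dr}. Adding curves in order to compare components is the method of Koll\'ar and Tian \cite{KT}, and summing over Galois conjugates goes back to \cite{Ko99}.

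\begin{rem}
The examples in the Appendix show that Theorem \ref{main}(2) fails if we allow a bad vertical fiber, or a bad horizontal curve which meets $Z$ without lying in it. We have no control over the extension $A'/A$. In particular, we prove nothing about weak approximation over a fixed finite field of constants. We do not know whether $a$ and $Z_0$ are necessary in Theorem \ref{regular}.
\end{rem}

\section{Preliminary results}\label{prelim}

In this section and the next, unless stated otherwise, $k$ is an algebraically closed field and $B$ is a smooth projective connected curve over $k$ with function field $K$. The morphism $\pi:\mcX\to B$ is flat and projective, with generic fiber $X$. We fix a nonempty finite set $S\subset B$ such that, over $U=B\setminus S$, the morphism $\pi$ is smooth with separably rationally connected fibers of dimension $n\geq1$.

We also fix an effective divisor $E$ with support $S$, and points $x_b\in X(K_b)=\mcX(\widehat{\OO}_{B,b})$ for $b\in S$. After finitely many blow-ups at the closed points of the $x_b$, we may assume that they lie in the smooth locus of $\pi$ \cite[Chapter 3]{BLR}.

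\subsection{Lifts and combs}

Stable maps of given genus and degree to a projective scheme form a proper algebraic stack with finite diagonal, in every characteristic \cite{AO}.

\begin{defn}
A \emph{cover} is a stable map $g:C\to B$, together with a point $c_b$ over each $b\in S$ at which $g$ is \'etale. We require that near $g^{-1}(S)$ the curve $C$ be smooth and $g$ be generically \'etale.

A \emph{lift} is a stable map $f:C'\to\mcX$, with an identification of the stabilization of $\pi f$ with $g$. Thus $C'\to C$ contracts subcurves of genus zero. The lift is \emph{admissible} if $C'\to C$ is an isomorphism over each $c_b$, and $f$ agrees there with $x_b$ to the order prescribed by $E$. Lifts form a stack $\Mbar(C)$, in which the admissible ones form a locally closed substack $\mcM(C)$.
\end{defn}

A \emph{tree} is a map from a connected nodal curve of genus zero to a fiber of $\pi$. A \emph{tooth} is a nonconstant free rational curve in a fiber over $U$, attached at a smooth point of a given curve. Evaluation of free curves is a smooth morphism. Hence teeth can be carried along in any deformation of the curve to which they are attached.

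Let $D$ be a projective nodal curve over $B$ with no component over $S$. Let $f:D_U\to\mcX$ be a $B$-morphism, and let $\mcE$ be a vector bundle on $D$ extending $f^*T_\pi$. Attach teeth at points $z_i$, with tangent vectors $v_i$ there. This gives a curve $D^+$ and a bundle $\mcE^+$. The $i$-th node is smoothed by $(z-z_i)w=\varepsilon_i$, where $w$ is a coordinate on the tooth.

\begin{lem}\label{comb}
We have $H^1(D^+,\mcE^+)=H^1(D,\mcE)$. A first order variation of $\varepsilon_i$ changes the obstruction to deforming the map by the class of the principal part $v_i/(z-z_i)$.

The teeth can be chosen so that these classes span $H^1(D,\mcE)$, even after any one of them is omitted. The $z_i$ may be taken in any Zariski dense subset of $D_U$, and the teeth in any open family of very free curves which has members through all the points $f(z)$.
\end{lem}

\begin{proof}
The first assertion holds because the teeth are free. In local coordinates the map near a node is $f_1(z)+f_2(w)$ with $f_2(0)=0$. Substituting $w=\varepsilon_i/(z-z_i)$ gives the second assertion.

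The deformations of a very free curve through a fixed point have a dense set of tangent vectors there. So a section of $\mcE^\vee\otimes\omega_D$ which annihilates all the available principal parts vanishes on a dense subset of $D$, and is zero. By Serre duality these classes span. Take two disjoint spanning sets.
\end{proof}

An admissible lift of $B$ is \emph{unobstructed} if the deformations of $C'\to B$ surject onto $H^1(C',f^*T_\pi(-E))$. This condition is open, it is preserved by attaching teeth, and it implies that $\mcM(B)$ is smooth at the lift. An admissible section $s$ is \emph{free} if $H^1(B,s^*T_\pi(-E-u))=0$ for some $u\in U$.

Lemma \ref{comb} gives the usual smoothing statements \cite{KMM,GHS}. Taking $\mcE=f^*T_\pi(-E-u)$, we see that after teeth are attached, any admissible lift of $B$ becomes unobstructed and deforms to a free section. In the same way a pointed tree over $U$, with teeth attached, deforms to a free curve, the image of the marked point being fixed.

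\begin{defn}
An \emph{invariant} on a cover $C$ is a locally constant function from $\mcM(C)$ to a set which is unchanged by attaching teeth.
\end{defn}

\begin{lem}\label{trees}
An invariant is unchanged by attaching any tree over $U$, including at a node of the lift by means of a contracted component.
\end{lem}

\begin{proof}
Add teeth to the tree and smooth it to a free curve. Then move the point of attachment into the smooth locus.
\end{proof}

\subsection{Adding free curves to a component}

We use the following two results.

\begin{thm}\label{known}
Let $Y$ be separably rationally connected over a field $L$.
\begin{enumerate}
\item If $L$ is perfect and $\dim Y\geq3$, then through any two distinct $L$-points there is a geometrically irreducible family of very free curves defined over $L$ \cite[Theorem 16]{KS}.
\item If $L=k((z))$, then through every $L$-point there is a very free curve defined over $L$ (\cite{Ko99}, \cite[Theorem 23]{Ko04}).
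\end{enumerate}
\end{thm}

Apply (1) to $X\times\PP^2$ over the perfect closure of $K(X\times X)$, using points above the two generic points of $X$, and project to $X$. An irreducible variety is geometrically irreducible if its smooth locus contains a geometrically irreducible subvariety. We therefore obtain a Galois invariant component $\delta$ of the space of free curves on $X_{\bar K}$ whose two-point evaluation is dominant, with geometrically irreducible generic fiber.

Let $\Delta\subset\overline M_{0,2}(\mcX_U/U)$ be the closure of the two-pointed members of $\delta$. We call its points \emph{chains}. By Zariski's connectedness theorem,
\begin{equation}\label{chains}
\Delta\longrightarrow\mcX_U\times_U\mcX_U
\end{equation}
is proper and surjective, with geometrically connected fibers. Over each point of the diagonal there is a \emph{degenerate} chain, whose two markings lie on one contracted component.

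Let $\Gamma$ be the set of components of the space of free curves on $X_{\bar K}$ whose one-point evaluation has geometrically irreducible generic fiber. Let $\mcS$ be the set of components of the scheme of free sections. Suppose that $\gamma\in\Gamma$, and that $M$ is a component of free sections or of free curves. The curves obtained by attaching a tooth from $\gamma$ to a member of $M$ form an irreducible family. They are unobstructed, so their smoothings lie in a well defined component $M+\gamma$.

If $\beta$ is any component of free curves, then $\beta+\delta\in\Gamma$. To see this, put the marked point on the member of $\delta$ and use the irreducibility criterion above. Similarly $\Gamma+\Gamma\subset\Gamma$. Since an unobstructed curve lies in only one component, $\Gamma$ is a commutative semigroup acting on $\mcS$. Write
\[
M\sim M'\quad\text{if}\quad M+\gamma=M'+\gamma'\ \text{ for some }\gamma,\gamma'\in\Gamma.
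\]

\begin{lem}\label{class}
There is an invariant $\cl:\mcM(B)\to\mcS/\!\sim$ which sends each free section to the class of its component.
\end{lem}

\begin{proof}
First define $\cl$ on the open set of unobstructed limits of free sections, each of which lies in the closure of a unique $M\in\mcS$. Attaching a tooth from a component $\beta$ gives another such point, lying in the closure of $M'$, say. By attaching a member of $\delta$ to that tooth we see that $M'+\delta=M+(\beta+\delta)$. So the class has not changed.

For an arbitrary $\xi\in\mcM(B)$, put $\cl(\xi)=\cl(\xi+T)$, where $T$ is a set of teeth which brings $\xi$ into this open set. Two choices of $T$ can be moved apart and compared through their union. The function is locally constant because teeth follow deformations.
\end{proof}

\subsection{An implicit function theorem}

The next lemma allows us to perturb a local solution even where $\mcX$ is singular.

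\begin{lem}\label{spray}
Let $O$ be a Noetherian ring, and let $Y\subset\PP^M_O$ be defined by a homogeneous ideal $J$. Let $Q$ be a form divisible by $X_0$. Suppose that $(X_1/X_0,\dots,X_n/X_0)$ is an \'etale map from $W=Y\cap\{Q\neq0\}$ to $\Aff^n_O$. After replacing $Q$ by a power, there are power series in $w=(w_1,\dots,w_n)$,
\[
\sigma_j(X,w)=X_j+\sum_{I\neq0}G_{j,I}(X)w^I\qquad(0\leq j\leq M),
\]
with $G_{j,I}$ a form of degree $1+|I|\deg Q$, such that:
\begin{enumerate}
\item $P(\sigma(X,w))\equiv0\pmod J$ for every $P\in J$;
\item $\sigma_0=X_0$, and $\sigma_i=X_i+X_0Qw_i$ for $1\leq i\leq n$.
\end{enumerate}
\end{lem}

\begin{proof}
Since the map is \'etale, translation by $v$ in $\Aff^n$ lifts formally to $W$. It sends $X_j/X_0$ to a series $\sum a_{j,I}v^I$ with coefficients in $\OO(W)$. Present $W$ over $\Aff^n$ by equations with invertible Jacobian, and solve them by iteration. This expresses $a_{j,I}$ as a polynomial in finitely many fixed elements of $\OO(W)$, of degree bounded linearly in $|I|$. Thus, for some $c$ and all $I\neq0$, we can write $a_{j,I}$ with denominator $Q^{c|I|}$.

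Put $v=Q^ew$ with $e>c$, and multiply by $X_0$. For $I\neq0$, the coefficient of $w^I$ in $P(\sigma)$ is a $Q$-power torsion element of $O[X]/J$ which is divisible by $Q^{e-c}$. It vanishes as soon as $Q^{e-c}$ kills all such torsion.
\end{proof}

\subsection{Rumely's theorem}

We use the local--global principle of \cite{Ru} in the form given in \cite[Th\'eor\`eme 1.7]{MB}.

\begin{thm}\label{rumely}
Let $A$ be an arithmetic ring, and let $W$ be an irreducible separated $A$-scheme of finite type with geometrically irreducible generic fiber. If $W\to\Spec A$ is surjective, then $W(A')\neq\emptyset$ for some $A'$.
\end{thm}

\section{Finding and connecting sections}

The aim of this section is the following result.

\begin{thm}\label{field}
With the notation of Section \ref{prelim}:
\begin{enumerate}
\item There is a free section which agrees with the $x_b$ along $E$.
\item There is an integer $N$ such that all sections congruent to $x_b$ modulo $\mfm_b^N$ for every $b\in S$ are admissible and have the same class in $\mcS/\!\sim$.
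\end{enumerate}
\end{thm}

Both assertions become easy on a suitable cover of $B$. The work lies in carrying them along a family of covers.

\subsection{Local structure of the moduli compactification}

Let $g:\mcC\to H\times B$ be a family of covers over a smooth connected curve $H$, with smooth generic fiber. We call it \emph{constant along $S$} if the completion of $\mcC$ along $g^{-1}(H\times S)$ is isomorphic over $H\times B$ to a finite union $\coprod_c H\times\Spf k[[z_c]]$, with the $c_b$ among the points $c$. Fix such a family. Let $\mcM\subset\Mbar\to H$ be the stacks of admissible lifts and of all lifts. The second is a disjoint union of proper stacks over $H$.

Call a point of $\Mbar$ a \emph{product point} if, locally in the smooth topology, the pair $(\Mbar,\mcM)$ is isomorphic over $H$ to
\[
(Y\times P,\ Y^\circ\times P).
\]
Here $Y$ is a $k$-scheme of finite type, $Y^\circ\subset Y$ is a locally closed subset, and $P\to H$ is flat and of finite type with geometrically reduced fibers. Product points form an open set.

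\begin{lem}\label{product}
For every $\xi\in\Mbar(k)$ there is a finite set $T_0$ of teeth, attached at general points, such that $\xi+T$ is a product point for every set of teeth $T\supset T_0$.
\end{lem}

\begin{proof}
Let $\xi$ be the map $f:C'\to\mcX\subset\PP^M_B$, lying over $h\in H$. Let $D$ be $C'$ with its trees over $S$ removed. Fix a point $c$ over $S$ and write $z=z_c$. Choose coordinates and a form $Q$ as in Lemma \ref{spray}, over $k[[z]]$, so that $Q$ does not vanish at the $k((z))$-point given by $f$.

We first describe the perturbations to be allowed near $c$. Take any deformation of $\xi$ over a complete local $k$-algebra $R_0$, with $h$ fixed, and restrict it to $\Spec R_0[[z]]$. The complex $R\Gamma(f^*\OO(-1))$ is perfect of rank one over $R_0[[z]]$. It has amplitude $[0,1]$, because on the closed fiber $f^*\OO(-1)$ has no section supported on the tree. Represent it by a minimal complex
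\[
R_0[[z]]^{e+1}\longrightarrow R_0[[z]]^e.
\]
The signed maximal minors give a section $\theta$ of $f^*\OO(-1)$. Put $u=\theta\cdot f^*X\in R_0[[z]]^{M+1}$. Its reduction $\bar u$ is nonzero, and up to a unit it depends only on $\xi$ near $c$.

Let $\nu$ exceed the multiplicities of $E$. Over any Artinian $R_0$-algebra, and for any vector $w$ of power series in $z$ with nilpotent coefficients, the sections
\begin{equation}\label{perturb}
\sigma\bigl(f^*X,\ \theta^{\deg Q}z^\nu w\bigr)
\end{equation}
of $f^*\OO(1)$ define a map to $\mcX$ from \emph{the same curve}, congruent to $f$ modulo $z^\nu$. On the punctured disc this map changes the \'etale coordinates of $f$ by $z^\nu Q(u)w$.

Let $\mcE$ be the extension of $f^*T_\pi$ from $D_U$ to $D$ given, in these coordinates, by the lattices $z^\nu Q(\bar u)k[[z]]^n$. Choose $T_0$ for this bundle by Lemma \ref{comb}, and let $T\supset T_0$ consist of $r$ teeth.

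Mark enough general points on $D$, and two on each tooth, to make $D^+\to B$ stable. Its deformations as a marked modification of the fibers of $\mcC$ are parametrized by an iterated universal curve over $H$, which is flat with geometrically reduced fibers. \'Etale locally this space is $P\times\Aff^r$, where the coordinates on $\Aff^r$ are the parameters $\varepsilon_i$. Let $W$ be a smooth chart of the stack of marked lifts at $\xi+T$. It is smooth over $\Mbar$, and stabilization over $B$ gives a map $W\to P$. Let $Y$ be the fiber of this map through our point. Write $R_0$ and $\Lambda$ for the complete local rings of $Y$ and $P$.

We extend the family over $R_0$ to $R_0\widehat\otimes_k\Lambda$, through successive small extensions of Artinian quotients. Over $U$, the curve is determined by the tautological $\Lambda$-point of $P$ and by a choice of the $\varepsilon_i$. Near each $c$ we use the curve pulled back from $R_0$, with a map of the form \eqref{perturb}. This is possible because $\mcC$ is constant along $S$. Local extensions exist, and they form torsors under $\mcE^+$. The obstruction to gluing them lies in $H^1(D^+,\mcE^+)$, and by Lemma \ref{comb} we can remove it by adjusting the $\varepsilon_i$.

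We obtain a homomorphism of $\Lambda$-algebras
\[
\widehat{\OO}_W\longrightarrow R_0\widehat\otimes_k\Lambda.
\]
It is an isomorphism modulo $\mfm_\Lambda$ and its target is flat over $\Lambda$, so it is an isomorphism. Admissibility depends only on the curve near the $c_b$ and on the map modulo $z^\nu$. Both are pulled back from $R_0$. Hence the admissible locus is the inverse image of its trace $Y^\circ$ on $Y$.

This equality of locally closed sets is expressed by finitely many ideal memberships. Artin approximation \cite{Ar} now gives an \'etale local isomorphism $W\cong Y\times P$ over $P$ which preserves it.
\end{proof}

Let $\Omega$ be an algebraic closure of $k(H)$. For $h\in H(k)$, let $R\subset\Omega$ be a valuation ring centered at $h$. It is henselian, with residue field $k$.

\begin{prop}\label{transport}
The two fibers of $\mcM_R$ are related as follows.
\begin{enumerate}
\item $\mcM_h$ is nonempty if and only if $\mcM_\Omega$ is nonempty.
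\item For every invariant $\varphi$ on $\mcC_\Omega$ there is an invariant $\varphi'$ on $\mcC_h$ such that $\varphi'(\xi_h)=\varphi(\xi_\Omega)$ for all $\xi\in\mcM(R)$.
\item Every invariant on $\mcC_h$ extends to a locally constant function on $\mcM_R$.
\end{enumerate}
\end{prop}

\begin{proof}
Take the strict henselization of a chart $Y\times P_R$ at a closed product point over $h$, and let $W^\circ$ be its admissible locus. We claim that the natural maps
\begin{equation}\label{pi0}
\pi_0(W^\circ_h)\longrightarrow\pi_0(W^\circ)\longleftarrow\pi_0(W^\circ_\Omega)
\end{equation}
are bijective. A flat morphism with geometrically reduced fibers induces maps of strict henselizations with geometrically connected fibers \cite[XV.4.1]{SGA4}. This reduces the claim to the case $P=H$. The ring $R$ is a limit of local rings of smooth curves, so the strict henselization of $Y\times\Spec R$ has geometrically irreducible fibers over that of $Y$. Hence all three spaces in \eqref{pi0} are faithfully flat with connected fibers over the henselian germ of $Y^\circ$. This proves the claim.

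An $\Omega$-point of $\mcM$ extends to an $R$-point of $\Mbar$, and teeth on its closed fiber lift to $R$. So (1) follows from Lemma \ref{product} and \eqref{pi0}.

Now let $\varphi$ be an invariant on either fiber, with values in a set $\Pi$. Put $\mcF=i^*j_*\Pi$, where $j:\mcM_R\to\Mbar_R$ and $i:\Mbar_h\to\Mbar_R$ are the inclusions. By \eqref{pi0}, the function $\varphi$ determines a unique section $\tilde\varphi$ of $\mcF$ on the set of product points. We extend it to all of $\Mbar_h$.

Consider the stack of pairs $(\xi,T)$, where $T$ is an ordered set of $r$ teeth for $\xi$. It has two maps to $\Mbar$, namely $e(\xi,T)=\xi$ and $a(\xi,T)=\xi+T$. The first is smooth, and $e^{-1}\mcM=a^{-1}\mcM$. Suppose that $\xi+T$ is a product point. By smooth base change, $a^*\tilde\varphi$ is then a section of $e^*\mcF$ near $(\xi,T)$. Let $\varphi_T\in\mcF_\xi$ be its germ.

If $\xi$ is itself a product point, then $\varphi_T=\tilde\varphi_\xi$, since both restrict to the invariant $\varphi$. Applying this remark to $\xi+T$, we get $\varphi_T=\varphi_{T'}$ whenever $T\subset T'$ and both germs are defined. With $T_0$ as in Lemma \ref{product}, attached away from $T$, it follows that
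\[
\varphi_T=\varphi_{T\cup T_0}=\varphi_{T_0}.
\]
Hence the germ is independent of $T$, and the local sections descend to a global section of $\mcF$.

Its restriction to $\mcM_h$ is an invariant $\varphi'$. The equality in (2) holds when $\xi_h$ is a product point, and we reduce to that case by attaching teeth over $R$. Finally, proper base change for $H^0$ over the henselian ring $R$ extends our section of $\mcF$ to a section of $j_*\Pi$. This proves (3).
\end{proof}

\subsection{A pencil of covers}

\begin{lem}\label{pencil}
For each $b\in S$, let $L_b\subset K_b$ be a finite separable extension of $K$. There are a family of covers $\mcC\to H\times B$, constant along $S$, and points $h_0,h_1\in H$, with the following properties.
\begin{enumerate}
\item The components of $\mcC_{h_0}$ which dominate $B$ are indexed by $S$. The $b$-th has function field $L_b$ and contains $c_b$, which induces the embedding $L_b\subset K_b$.
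\item One component of $\mcC_{h_1}$ maps isomorphically to $B$ and contains all the $c_b$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose primitive elements $y_b\in L_b$ with distinct minimal polynomials, and let $P_0\in K[y]$ be the product of these polynomials. By weak approximation in $K$, choose $\alpha\in K$ close to $y_b$, and a monic $G\in K[y]$ close to $P_0/(y-y_b)$, at every $b\in S$. Put
\[
P_1=(y-\alpha)G,\qquad P_\lambda=(1-\lambda)P_0+\lambda P_1.
\]
Let $z$ be a parameter at $b$. If the approximations are close enough, Newton's method identifies $k[\lambda]((z))[y]/(P_\lambda)$ with $k[\lambda]((z))[y]/(P_0)$. It matches the root $y_b$ at $\lambda=0$ with the root $\alpha$ at $\lambda=1$.

Normalize $\Aff^1\times B$ in $K(\lambda)[y]/(P_\lambda)$. Normalization commutes with completion, so the result is formally constant along $S$. After a finite base change $H\to\Aff^1$ and another normalization, the components have smooth geometrically connected generic fibers, and these extend to stable maps to $B$. Nothing changes near $S$: the family is already smooth there, and a contracted tree would be unstable. Take points $h_0,h_1$ over $0,1$, and keep the component containing the curve $y=\alpha$ over $h_1$.
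\end{proof}

\subsection{Proof of Theorem \ref{field}}

Let $K_b^h\subset K_b$ be the henselization of $K$ at $b$. It is separable algebraic over $K$, and the $K_b^h$-points of a smooth $K$-scheme are dense in its $K_b$-points.

\begin{proof}[Proof of (1)]
Approximate each $x_b$ by a point of $X(L_b)$, with $L_b\subset K_b^h$ finite over $K$, and apply Lemma \ref{pencil}. These points define maps on the normalized components of $\mcC_{h_0}$ which dominate $B$. Use constant maps on the other components, and insert a chain at every node. This gives an admissible lift of $\mcC_{h_0}$.

By Proposition \ref{transport}(1), applied at $h_0$ and at $h_1$, the cover $\mcC_{h_1}$ has an admissible lift. Restrict it to the component $B$, attach teeth, and smooth.
\end{proof}

\begin{proof}[Proof of (2)]
By Theorem \ref{known}(2), there is a very free map $\PP^1_{K_b}\to X_{K_b}$ sending $0$ to $x_b$. Precompose it with $v\mapsto z^ev(v-1)$, where $e$ is large. The new map is very free and sends both $0$ and $1$ to $x_b$. On the closed unit disc it is congruent to $x_b$ to the order prescribed by $E$. This last condition is open in $\Hom(\PP^1,X)(K_b)$. Evaluation at $0$ and $1$ is smooth at a very free map, and hence open on $K_b$-points.

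It follows that there is an $N$ with the following property. If $s_0$ and $s_1$ are sections congruent to the $x_b$ modulo $\mfm_b^N$, then for each $b$ there is a very free map $\psi_b$ with $\psi_b(0)=s_0$ and $\psi_b(1)=s_1$ which satisfies the same congruence on the unit disc. We may take $\psi_b$ to be defined over a finite extension $L_b\subset K_b^h$. Apply Lemma \ref{pencil} to these fields.

\emph{The fiber over $h_0$.} On the normalization of the $b$-th component, the points $\psi_b(v)$, for $v\in\Aff^1_k$, give a family of maps to $\mcX$. It extends to a family of stable maps over an irreducible finite cover of $\Aff^1$. No tree appears at $c_b$, and the jet there is the prescribed one. On each component contracted to a point $u\in U$, take the family of all constant maps to $\mcX_u$.

Form the product of these families. Above each branch of each node of $\mcC_{h_0}$ choose a point of the domain, and join the two points belonging to a node by a chain. Each of these choices is parametrized by a proper surjective morphism with connected fibers; for the chains this is \eqref{chains}. After gluing and stabilizing, we have a connected family in $\mcM_{h_0}$.

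Using degenerate chains, we see that for $i=0,1$ this family contains $s_i\circ g$ with some trees attached. Keep only the trees lying over $S$, none of which is attached at a $c_b$. Since $\mcC$ is constant along $S$, attaching these same trees to $s_i\circ g$ defines a section $\xi_i:H\to\mcM$. By Lemma \ref{trees}, every invariant on $\mcC_{h_0}$ takes the same value on $\xi_0$ and $\xi_1$. By Proposition \ref{transport}(2), so does every invariant on $\mcC_\Omega$.

\emph{The generic fiber.} Consider pairs $(c,\tau)$, where $c$ is a point of $\mcC_\Omega$ over $U$ and $\tau$ is a pointed tree in $\mcX_{g(c)}$, possibly reduced to a point. For each connected component $\lambda$ of the stack of such pairs, define an operator $\Theta_\lambda$ on $\pi_0(\mcM_\Omega)$. It attaches $\tau$ to the lift through a chain, at a point above $c$. The choices involved form a connected family, so $\Theta_\lambda$ is well defined. These operators commute.

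Say that two lifts are equivalent if suitable products of the operators carry their components to the same component. The equivalence class is an invariant. Indeed, if $\xi'$ is $\xi$ with a tooth belonging to $\lambda$, a degenerate chain shows that $\Theta_0[\xi']=\Theta_\lambda[\xi]$, where $\Theta_0$ corresponds to trees reduced to a point. Therefore $\xi_0$ and $\xi_1$ are equivalent over $\Omega$.

The map $\mcC_\Omega\to B_\Omega$ is finite and flat, so each $\lambda$ maps onto a connected component of the stack of pointed trees. Hence it contains a pair with $g(c)\in U(k)$ and $\tau$ defined over $k$. The chain from $s_i(g(c))$ to $\tau$ can also be chosen over $k$. Let $R\subset\Omega$ be a valuation ring centered at $h_1$, and extend the points $c$ to $R$. We obtain $R$-points $\eta_0,\eta_1$ of $\mcM$, formed by attaching trees to $\xi_0,\xi_1$, whose generic fibers lie in the same connected component of $\mcM_\Omega$.

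\emph{The fiber over $h_1$.} Send an admissible lift of $\mcC_{h_1}$ to the class $\cl$ of the section which it induces on the component $B$. When the lift specializes, this section can only acquire trees over $U$. So by Lemmas \ref{trees} and \ref{class} we have defined an invariant. By Proposition \ref{transport}(3) it takes the same value on $\eta_0$ and $\eta_1$. That is, $\cl(s_0)=\cl(s_1)$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Idea and set-up}

We return to the notation of the Introduction, and fix an embedding $\mcX\subset\PP^M_B$. A \emph{solution} is a vector which satisfies the homogeneous equations of $\mcX$; its entries may have common zeros.

In Step 1 we lift a free section from the closed fiber over a complete local ring. In Step 2 we use Theorem \ref{field}(2) to move the sections found at the various primes into one component.

\subsection{Step 1: Approximation at one prime}

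The following proposition contains Theorem \ref{main}(1). To see this, take $\Sigma=Z(k)$, let $u_b$ be a unimodular vector representing $\hat s$, and take $q_b$ in the ideal of $Z$.

\begin{prop}\label{local}
Let $R$ be a complete Noetherian local ring with algebraically closed residue field $k$. Let $B$ be a flat projective curve over $R$ with $B_k$ reduced. Let $\Sigma\subset B(k)$ be a finite set, and suppose that $\pi$ is smooth over the points of $B_k\setminus\Sigma$, with separably rationally connected fibers of dimension $n\geq1$.

For $b\in\Sigma$ put $O_b=\widehat{\OO}_{B,b}$. Let $u_b\in O_b^{M+1}$ be a solution and let $q_b\in O_b$, neither of them vanishing identically on a branch of $B_k$. Then there are a line bundle $\mathcal L$ and a solution $y\in H^0(B,\mathcal L)^{M+1}$, with no common zero on $B_k\setminus\Sigma$, such that $y\equiv u_b\pmod{q_b}$ in a trivialization of $\mathcal L$ over each $O_b$.
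\end{prop}

\begin{proof}
Enlarge $\Sigma$ so that it contains the singular points of $B_k$ and meets every component. At the new points $\pi$ is smooth, and we choose any unimodular solution $u_b$. We may assume that each $q_b$ lies in the maximal ideal.

After a general linear change of coordinates, $X_1/X_0,\dots,X_n/X_0$ are \'etale coordinates on $\mcX_{O_b}$ at the points which $u_b$ defines over the generic points of the branches of $B_k$. By prime avoidance there is a form $Q$ as in Lemma \ref{spray} which vanishes at none of these points. For every $w\in O_b^n$ the series
\begin{equation}\label{germ}
\sigma(u_b,q_bw)
\end{equation}
converges to a solution congruent to $u_b$ modulo $q_b$.

Apply Theorem \ref{field}(1) to each component of the normalization of $B_k$, with the local points given by the $u_b$ and with a large divisor $E$. Let $s$ be the resulting section over $B_k\setminus\Sigma$. Near $b$, write the difference between the \'etale coordinates of $s$ and of $u_b$ as $q_bQ(u_b)w_b$. For large $E$, the entries of $w_b$ vanish to high order on every branch, so they belong to $O_b\otimes_Rk$. The points $s$ and $\sigma(u_b,q_bw_b)$ are both close to $u_b$ and have the same \'etale coordinates. Hence they are equal.

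Extend $s^*T_\pi$ to a vector bundle $\mcE$ on $B_k$, using the lattice $q_bQ(u_b)(O_b\otimes_Rk)^n$ at $b$. For large $E$, this bundle contains the direct image of $s^*T_\pi(-E)$ from the normalization, with finite colength. Since $s$ is free on each component, $H^1(B_k,\mcE)=0$.

Now lift $s$ and the $w_b$ successively to $R/\mfm_R^j$, requiring that $s$ agree with \eqref{germ} on the punctured neighborhood of each $b$. Local lifts exist and form torsors under $\mcE\otimes_k\mfm_R^{j-1}/\mfm_R^j$, so there is no obstruction. At each stage, glue $s^*\OO(1)$ to the trivial bundle near $b$ by means of the vector \eqref{germ}. This gives a compatible system of line bundles and solutions. It is algebraic by Grothendieck's existence theorem.
\end{proof}

\subsection{Step 2: Approximation at all primes}\label{step2}

Assume the hypotheses of Theorem \ref{main}(2). Let $F$ be the fraction field of $A$. Put $Z'=B\setminus V$; this closed set is finite over $A$ and disjoint from $Z$.

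We use the preceding two sections over $k=\bar F$, with $S=(Z\cup Z')(\bar F)$ and $E=Z_{\bar F}+(Z'_{\bar F})_{\mathrm{red}}$. For $b\in Z(\bar F)$, the point $x_b$ is given by $\hat s$. For $b\in Z'(\bar F)$, it is the germ of a fixed section $s^*$ over $B_{\bar F}$, which exists by Theorem \ref{ghs}. Let $N$ be as in Theorem \ref{field}(2), and let $M_0\in\mcS$ represent the common class given there. Enlarge $F$ so that $s^*$, the points of $S$, the blow-ups of Section \ref{prelim} and $M_0$ are defined over $F$.

Let $\mcH$ be the part of the Hilbert scheme of $\mcX/A$ consisting of subschemes which, over a neighborhood of $Z$, are the graph of a section agreeing with $\hat s$ on $Z$. Being a graph near $Z$ is an open condition, and the agreement is then a closed condition. We must show that $\mcH(A')\neq\emptyset$ for some $A'$.

Let $\mfp$ be a maximal ideal of $A$. Let $L\supset\bar F$ be an algebraically closed valued field whose valuation ring $\OO_L$ dominates $A_\mfp$. A section over $B_L$ is \emph{$\mfp$-integral} if its graph belongs to $\mcH(\OO_L)$. A component $M\in\mcS$ is \emph{$\mfp$-integral} if it has such a member for some $L$.

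\begin{lem}\label{integral}
Let $s$ be a $\mfp$-integral admissible section. Then $\cl(s)$ is represented by a $\mfp$-integral component. If $M$ is $\mfp$-integral, so is $M+\gamma$ for every $\gamma\in\Gamma$.
\end{lem}

\begin{proof}
The points of $B(L)$ whose closures in $B_{\OO_L}$ miss $Z$ are Zariski dense. For the first assertion, attach teeth to $s$ at such points, using Lemma \ref{comb}. For the second, attach one tooth from $\gamma$ at such a point to a $\mfp$-integral member $s$ of $M$. In either case choose a smoothing to free sections, parametrized by a smooth pointed curve $(T,0)$ over $L$.

The graphs of these sections give a morphism from $T$ to the Hilbert scheme. The subscheme over $0$ equals the graph of $s$ away from the points of attachment. Its closure over $\OO_L$ therefore equals that of the graph of $s$ over a neighborhood of $Z$. So $T$ maps to $\mcH_L$ near $0$, and the image of $0$ lies in $\mcH(\OO_L)$. This subset of $\mcH(L)$ is open in the valuation topology, and $0$ is not isolated in $T(L)$. Hence some of the smoothings are $\mfp$-integral.
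\end{proof}

\begin{lem}\label{each}
For every $\mfp$ there is a $\mfp$-integral component $M_\mfp\sim M_0$.
\end{lem}

\begin{proof}
Apply Proposition \ref{local} over the completion $R$ of the strict henselization of $A_\mfp$. Take for $\Sigma$ the points of the closed fiber lying in $Z\cup Z'$.

At a point of $Z$, let $u_b$ be a unimodular vector representing $\hat s$. At a point of $Z'$, let $u_b$ represent $s^*$. The local rings of $B$ at the generic points of its closed fibers are discrete valuation rings, so $s^*$ is defined at those points. We can therefore clear denominators in such a way that $u_b$ vanishes on no branch. Take $q_b$ in a high power of the ideal of $Z\cup Z'$, vanishing on no branch.

The resulting solution defines a section near $Z$ which agrees with $\hat s$ on $Z$. Over an algebraic closure of the fraction field of $R$, it is congruent to $x_b$ modulo $\mfm_b^N$ for all $b\in S$. Theorem \ref{field}(2) applies to it, because $\cl$ is locally constant and every component of the scheme of such sections has an $\bar F$-point. So its class is that of $M_0$. Now apply Lemma \ref{integral}.
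\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
By spreading out one $\bar F$-point, we see that $M_0$ is $\mfp$-integral for all but finitely many $\mfp$. For each exceptional prime, Lemma \ref{each} gives a relation
\[
M_0+\gamma_\mfp=M_\mfp+\gamma'_\mfp.
\]
By Lemma \ref{integral}, this component is $\mfp$-integral.

There are only finitely many components of free curves of a given degree, so each $\gamma_\mfp$ has finitely many conjugates over $F(B)$. Let $\gamma$ be the sum of all the conjugates of all the $\gamma_\mfp$, and put $M=M_0+\gamma$. (If there is no exceptional prime, put $M=M_0$.) Then $M$ is stable under $\Aut(\bar F/F)$. By Lemma \ref{integral} it is $\mfp$-integral for every $\mfp$.

The closure of the image of $M$ in $\mcH$ is thus irreducible, has geometrically irreducible generic fiber, and surjects onto $\Spec A$. By Theorem \ref{rumely} it has a point over some $A'$.
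\end{proof}

\begin{proof}[Proof of Corollary \ref{poly}]
There is an $h\in\ZZ[t]$ with $h(0)\neq0$ such that the family is smooth, with separably rationally connected fibers, wherever $th\neq0$. Put $a=|h(0)|$. Hypothesis \ref{hyp} holds for $B=\PP^1_A$, with $Z=\{t^N=0\}$ and $V=\{h\neq0\}\subset\Aff^1_A$. Let $s$ be the section given by Theorem \ref{main}(2).

The bundle $s^*\OO(1)$ extends to $\Aff^1_{A'}$, so it comes from $A'$. It is trivial along $t=0$, and hence trivial. Clearing denominators by a polynomial invertible on $Z$, we represent $s$ by a polynomial solution $y_0$ which is unimodular on $Z$. Then $x\equiv\mu y_0\pmod{t^N}$ for some $\mu\in A'[t]$. Take $y=\mu y_0$.
\end{proof}

\section{Appendix: Sections without indeterminacy, and two examples}

\subsection{Proof of Theorem \ref{regular}}

Choose finitely many components $\beta_j$ whose very free members cover the geometric generic fiber of $\pi$. Let $\delta'\in\Gamma$ be the sum of all the conjugates over $F(B)$ of the components $\beta_j+\delta$. Then $\delta'$ has a very free member through every point. Indeed, start with a member of some $\beta_j$ through the point, attach the other summands, and smooth with the point fixed.

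Invert an element of $A$ so that $B$ is smooth. The very free curves in the smooth fibers of $\pi$ form a smooth $B$-scheme, of which $\delta'$ determines a component. By constructibility there is a dense open set $U_0\subset B$ over which $\pi$ is smooth and this component has a member through every point of every fiber. Choose $a$ so that $U_0$ also meets every fiber over $A[1/a]$, and let $Z_0$ be its complement there. If $\mcX=Y\times_AB$, carry out this construction on $Y\to\Spec A$; then $Z_0$ is empty.

We use the notation of \S\ref{step2}, with $V=B$. No blow-ups are needed, since $\hat s$ lies in the smooth locus. Let $\mcH'$ be the smooth $A$-scheme of sections which agree with $\hat s$ on $Z$ and are free on each fiber. Call $M\in\mcS$ \emph{$\mfp$-regular} if it has a member in $\mcH'(\OO_L)$ for some $L$ as before.

\begin{lem}
If $M$ is $\mfp$-integral, then $M+m\delta'$ is $\mfp$-regular for all large $m$.
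\end{lem}

\begin{proof}
Extend a $\mfp$-integral member of $M$ to a stable map over $\OO_L$. Its closed fiber is a section with trees attached. The trees lie away from $Z$, and hence over $U_0$. By Lemma \ref{comb} we can attach some number $m$ of teeth from $\delta'$ to the closed fiber so that it becomes unobstructed and deforms to a free section. Any further teeth from $\delta'$ preserve these properties, so every large $m$ will do. All the teeth lift to $\OO_L$.

The stack of admissible lifts is smooth over $\OO_L$ at the resulting point. Choose a connected smooth chart through this $\OO_L$-point. Its generic fiber is irreducible, and so maps into the closure of $M+m\delta'$. Its closed fiber contains a free section, which lifts to $\OO_L$ by Hensel's lemma.
\end{proof}

Take the component $M$ from the proof of Theorem \ref{main}(2). By spreading out, it is $\mfp$-regular for almost all $\mfp$. At these primes the argument of the lemma works for every $m\geq0$, since the closed fiber is already a free section. Hence, for large $m$, the Galois stable component $M+m\delta'$ is $\mfp$-regular for every $\mfp$. Apply Theorem \ref{rumely} to its closure in $\mcH'$. \qed

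\subsection{Two examples}

The first example is an arithmetic version of the family of cubic surfaces considered in \cite{TZ}. It shows that some condition on the vertical fibers is needed.

\begin{exa}
Let $p\neq3$ be prime, let $A=\ZZ[1/3]$, and consider the constant family
\[
X_1^3+X_2^3+X_3^3+pX_0^3=0
\]
over $\PP^1_A$. Prescribe the constant sections $(0:1:-1:0)$ along $t=0$ and $(0:1:0:-1)$ along $t=1$. Suppose that a section over some $A'$ is regular along both curves and takes these values. Modulo a prime over $p$, it gives a rational curve on a cone over a smooth plane cubic, passing through two smooth points on different rulings. Its projection to the cubic is then nonconstant, which is impossible.
\end{exa}

The second example shows that a bad horizontal curve may not cross $Z$ unless it belongs to $Z$.

\begin{exa}\label{ex2}
Consider the conic bundle $X_1X_2=(t+6)X_0^2$ over $\ZZ[t]$, with $Z=\{t=0\}$. The point $(1:2:3)$ over $Z$ lies in the smooth locus, so it extends to a formal section. Suppose that a section $s$ over some $A'$ is regular along $Z$ and takes this value.

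The curves $t=0$ and $t=-6$ meet at the primes above $2$ and $3$. At a prime above $2$, the coordinate $X_2$ of $s(-6)$ is a unit. At a prime above $3$, the coordinate $X_1$ is a unit. So both coordinates are nonzero, although their product vanishes. Hence no such section exists.
\end{exa}

\begin{thebibliography}{SGA4}

\bibitem[AO]{AO} D. Abramovich and F. Oort, \emph{Stable maps and Hurwitz schemes in mixed characteristics}, Contemp. Math. 276 (2001), 89--100.

\bibitem[Ar]{Ar} M. Artin, \emph{Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES 36 (1969), 23--58.

\bibitem[BLR]{BLR} S. Bosch, W. L\"utkebohmert and M. Raynaud, \emph{N\'eron models}, Springer, 1990.

\bibitem[CT]{CT} Y. Cao and Z. Tian, \emph{Integral Hodge/Tate conjecture of quotients via weak approximation}, arXiv:2611.32494.

\bibitem[dJS]{dJS} A. J. de Jong and J. Starr, \emph{Every rationally connected variety over the function field of a curve has a rational point}, Amer. J. Math. 125 (2003), 567--580.

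\bibitem[Dr]{Dr} V. Drinfeld, \emph{On the Grinberg--Kazhdan formal arc theorem}, arXiv:math/0203263.

\bibitem[DGX]{DGX} Y.-H. Du, B. Guo and S.-Y. Xie, \emph{Algebraic approximation and Oka maps for rationally connected fibrations}, arXiv:2609.11883.

\bibitem[GHS]{GHS} T. Graber, J. Harris and J. Starr, \emph{Families of rationally connected varieties}, J. Amer. Math. Soc. 16 (2003), 57--67.

\bibitem[HT]{HT} B. Hassett and Y. Tschinkel, \emph{Weak approximation over function fields}, Invent. Math. 163 (2006), 171--190.

\bibitem[Ko99]{Ko99} J. Koll\'ar, \emph{Rationally connected varieties over local fields}, Ann. of Math. 150 (1999), 357--367.

\bibitem[Ko04]{Ko04} J. Koll\'ar, \emph{Specialization of zero cycles}, Publ. Res. Inst. Math. Sci. 40 (2004), 689--708.

\bibitem[KMM]{KMM} J. Koll\'ar, Y. Miyaoka and S. Mori, \emph{Rationally connected varieties}, J. Algebraic Geom. 1 (1992), 429--448.

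\bibitem[KS]{KS} J. Koll\'ar and E. Szab\'o, \emph{Rationally connected varieties over finite fields}, Duke Math. J. 120 (2003), 251--267.

\bibitem[KT]{KT} J. Koll\'ar and Z. Tian, \emph{Stable maps of curves and algebraic equivalence of 1-cycles}, Duke Math. J. 174 (2025).

\bibitem[MB]{MB} L. Moret-Bailly, \emph{Groupes de Picard et probl\`emes de Skolem. I}, Ann. Sci. \'Ecole Norm. Sup. 22 (1989), 161--179.

\bibitem[RS]{RS} M. Roth and J. Starr, \emph{Weak approximation and R-equivalence over function fields of curves}, arXiv:0908.0096.

\bibitem[Ru]{Ru} R. Rumely, \emph{Arithmetic over the ring of all algebraic integers}, J. Reine Angew. Math. 368 (1986), 127--133.

\bibitem[SGA4]{SGA4} M. Artin, A. Grothendieck and J.-L. Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, Tome 3, Lecture Notes in Math. 305, Springer, 1973.

\bibitem[Ti]{Ti} Z. Tian, \emph{Weak approximation for cubic hypersurfaces}, Duke Math. J. 164 (2015), 1401--1435.

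\bibitem[TZ]{TZ} Z. Tian and H. R. Zong, \emph{Weak approximation for isotrivial families}, arXiv:1003.3502.

\bibitem[Wu]{Wu} P. Wu, \emph{Approximation of sections over real curves}, arXiv:2611.41331.

\end{thebibliography}

\end{document}
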